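\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ga}{\mathfrak a}
\newcommand{\we}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A secant theorem for incomplete linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sufficiently positive complete linear series embeds a smooth projective variety with linear syzygies for a prescribed number of steps. For incomplete series this fails, and we determine why. For an arbitrary very ample subseries of codimension $t$ we show that all non-linear syzygies in the first $p$ steps, and the failure of $k$-normality for all $k\geq 2$, are exactly those of a single finite subscheme of bounded length. The positivity required is explicit in $t$, $p$ and the dimension. We obtain a necessary and sufficient condition for property $(N_p)$ for every centre of projection and, on curves, sharp numerical criteria in terms of secant planes.
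\end{abstract}

\maketitle

\section{Introduction and main results}

We begin with the known picture for complete linear series. Throughout, $X$ is a smooth irreducible projective variety over $\C$ of dimension $n\geq1$, and $L$ is a very ample line bundle on $X$. If $X$ is a curve of genus $g$ and
\begin{equation}
\deg L\geq 2g+1+p,
\end{equation}
then by Green's theorem \cite{g1} the embedding given by $W:=H^0(L)$ has property $(N_p)$: it is projectively normal, and the first $p$ steps of its resolution consist of quadrics and their linear syzygies. Ein and Lazarsfeld \cite{el} proved the analogue for adjoint bundles in every dimension. The secant conjecture of Green and Lazarsfeld \cite{gl1} expresses the expectation that, close to this range, a failure of $(N_p)$ is always caused by finitely many points in special position.

Here we treat the same problem for \emph{incomplete} series. Let $V\subset W$ be a very ample subspace of codimension $t\geq1$. Then $X\subset\PP(V)$ is the isomorphic projection of $X\subset \PP(W)$ from a centre of dimension $t-1$. However positive $L$ is, this embedding may have non-linear syzygies, since multisecant planes force them \cite{eghp}. The question is whether finite subschemes are the only cause.

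Put $S=\Sym V$. For a closed subscheme $Y\subset\PP(V)$ let $S_Y$ be its homogeneous coordinate ring, with $S_\emptyset=\C$, and set
\[
K_{i,q}(Y):=\Tor_i^S(S_Y,\C)_{i+q}.
\]
We call $Y$ \emph{$k$-normal} if $H^1(\cI_{Y/\PP(V)}(k))=0$. We say that $Y$ has property $(N_p)$ if it is $k$-normal for all $k\geq2$ and $K_{i,q}(Y)=0$ for $i\leq p$, $q\geq2$. Neither linear normality nor non-degeneracy is required. A \emph{fat point scheme of weight $w$} is a subscheme $Z=x_1+\dots+x_w$ of $X$ whose ideal $\cI_Z\subset\cO_X$ is a product $\gm_{x_1}\cdots\gm_{x_w}$ of maximal ideals, repetitions allowed. On a curve this is an effective divisor of degree $w$.

Fix $p\geq0$ and put $s:=p+t+1$. We shall work under one of the following hypotheses, each of which also defines a number $c$.
\begin{itemize}
\item[(a)] $L=K_X\otimes H^m\otimes P$ with $H$ very ample, $P$ nef and $m\geq(n+t)(s+1)$. Here $c:=ts$.
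\item[(b)] $X$ is a curve of genus $g$ and $\deg L\geq 3g+(t+1)s$. Here $c:=g+ts$.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(a)} or {\rm(b)}. For every very ample $V\subset W$ of codimension $t$ there is a fat point scheme $Z\subset X$ of weight at most $c$ such that the restriction maps
\begin{align}
K_{i,q}(X)&\longrightarrow K_{i,q}(Z) &&(i\leq p,\ q\geq2),\label{iso1}\\
H^1(\cI_{X/\PP(V)}(k))&\longrightarrow H^1(\cI_{Z/\PP(V)}(k)) &&(k\geq2)\label{iso2}
\end{align}
are isomorphisms.
\end{theorem}

No generality is assumed, either for $X$ or for the centre. The theorem computes every non-linear entry in the first $p$ columns of the Betti table of $X$ from a finite scheme whose length is bounded independently of $L$. In particular it answers the question above.

\begin{corollary}\label{iff}
Under {\rm(a)} or {\rm(b)}, $X\subset\PP(V)$ has property $(N_p)$ if and only if every fat point scheme in $X$ of weight at most $c$ has property $(N_p)$.
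\end{corollary}

Sufficiency is immediate from the theorem. Necessity is shown at the end of Section 3.

To translate this into secant planes, let $\delta(Y)$ be the number by which a finite scheme $Y\subset\PP(V)$ fails to impose independent conditions on $V$.

\begin{corollary}\label{secant}
Assume {\rm(a)} or {\rm(b)}, and suppose that $X\subset\PP(V)$ fails $(N_p)$. Then for some $e\geq1$ the centre contains an $(e-1)$-dimensional family of points, each lying in the span of a finite subscheme of $X$ whose image in $\PP(V)$ is contained in a $(p+e-1)$-plane. If $X$ is a curve, it carries an effective divisor $D$ with
\begin{equation}\label{segre}
\delta(D)\geq1\qquad\text{and}\qquad \deg D\leq 2\delta(D)+p.
\end{equation}
\end{corollary}

Indeed, the scheme $Z$ of the theorem fails $(N_p)$, and $W\to H^0(L|_Z)$ is surjective by Proposition \ref{van}. So the first statement is Lemma \ref{finite}(ii). On a curve $Z$ has only finitely many subschemes, so one divisor $D$ serves for a dense subset of the family. Hence $\delta(D)\geq e$ and $\deg D-\delta(D)\leq p+e$, which gives \eqref{segre}.

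The bound \eqref{segre} is sharp for every value of $\delta$. Let $a=p+t-1\geq1$, choose a reduced divisor $D$ of degree $2t+p$, and identify it with a set of points on a rational normal curve in $\PP^a$. Let $V$ be the preimage of the resulting $(a+1)$-dimensional subspace of $H^0(L|_D)$. Then $V$ is very ample and $\delta(D)=t$. These $2a+2-p$ points fail $(N_p)$ (see Section 2.3), hence so does $X$.

For a projection from one point we have $e=1$, and Lemma \ref{finite}(iii) together with Corollary \ref{iff} gives the converse of Corollary \ref{secant}. (Note that a subscheme of length $p+2$ lies in a fat point scheme of weight $p+2$.) Thus:

\begin{corollary}\label{point}
Let $t=1$ and assume {\rm(a)} or {\rm(b)}. Then $X\subset\PP(V)$ has property $(N_p)$ if and only if no subscheme of $X$ of length $p+2$ lies in a $p$-plane.
\end{corollary}

For larger $t$ the dimensions of the spans no longer decide the matter. In the construction above take $p=0$, $t=3$ and six points of $\PP^2$, no three on a line. By Step 1 of Section 3, $X$ is then $2$-normal exactly when the six points do not lie on a conic.

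We also obtain a bound of Castelnuovo type. Recall that $V$ is $a$-very ample if $\delta(Y)=0$ for all $Y\subset X$ of length $a+1$.

\begin{corollary}\label{reg}
Let $X$ be a curve with $\deg L\geq3g+(t+1)^2$, and let $V$ be $a$-very ample with $a\geq1$. Then $X\subset\PP(V)$ is $k$-normal whenever $(k-1)a\geq t$.
\end{corollary}

To see this, suppose that $X$ is not $k$-normal. Theorem \ref{main} for $p=0$ and Lemma \ref{finite}(i) give a divisor $D\neq0$ with $t\geq\delta(D)\geq\dim(S_D)_{k-1}$. Products of $k-1$ elements of $V$ separate every divisor of degree at most $(k-1)a+1$. Therefore $\dim(S_D)_{k-1}\geq\min\{\deg D,(k-1)a+1\}$. As $\delta(D)<\deg D$, we get $t>(k-1)a$. Taking $ka+2$ points on a rational normal curve in $\PP^a$ shows that this is again sharp.

\medskip

Let us compare this with earlier work. Birkenhake \cite{b} and Kwak and Park \cite{kp} studied the syzygies of $\bigoplus_k H^0(L^k)$ as a module over $\Sym V$, and \cite{kp} contains the bound $k\geq t+1$, which is the case $a=1$ of Corollary \ref{reg}. Normality and syzygies of projections from one point are treated in \cite{ar} and \cite{ak}. Corollary \ref{point} for rational normal curves is due to Park \cite{p}, and its necessity part is essentially contained in \cite{eghp}. The closest result for arbitrary curves is that of Lee and Park \cite{lp}: in large degree, the projection from a general point is cut out by quadrics and its first few syzygies are linear. General projections of general canonical curves are the subject of \cite{li} and \cite{q}; these lie outside our range. The statement on $2$-normality is close to the fact that catalecticant matrices of small rank come from finite schemes \cite{bb}. These results do not give a description of the non-linear syzygies for an arbitrary centre.

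We work in characteristic zero because we use the vanishing theorems of Kodaira and Nadel and split exterior powers off tensor powers. The bounds in (a) and (b) are quadratic in $t$, and we do not claim that they are optimal.

The paper is organized as follows. Section 2 collects what we need on Koszul cohomology, vanishing theorems and finite schemes. The use of products of $X$ there goes back to \cite{g2}. Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Koszul cohomology}

For a graded module $N$ over $\Sym W$ and a subspace $V\subset W$, the group $K_{i,q}(N;V)=\Tor_i^{\Sym V}(N,\C)_{i+q}$ is the homology of
\[
\we^{i+1}V\otimes N_{q-1}\longrightarrow\we^{i}V\otimes N_{q}\longrightarrow\we^{i-1}V\otimes N_{q+1}.
\]
Contraction with an element of $W^\vee$ anticommutes with the differential. The next lemma is well known, compare \cite{kp}.

\begin{lemma}\label{restrict}
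Let $V\subset W$ have codimension $t$, and let $N$ be finitely generated over $\Sym V$. If $K_{i,q}(N;W)=0$ for $i\leq p+t$, $q\geq2$, then $K_{i,q}(N;V)=0$ for $i\leq p$, $q\geq2$.
\end{lemma}

\begin{proof}
By induction we may assume $t=1$. Then there are exact sequences
\[
K_{i+1,q}(N;W)\longrightarrow K_{i,q}(N;V)\longrightarrow K_{i,q+1}(N;V).
\]
For $i\leq p$ and $q\geq2$ the second map is injective, and its target vanishes for large $q$.
\end{proof}

Let $M_L$ be the kernel of the evaluation map $W\otimes\cO_X\to L$. For a fat point scheme $Z$ we put
\[
N(Z):=\bigoplus_{k\geq1}H^0(L^k\otimes\cI_Z),\qquad W_Z:=H^0(L\otimes\cI_Z).
\]
The sequences $0\to\we^{i+1}M_L\to\we^{i+1}W\otimes\cO_X\to\we^iM_L\otimes L\to0$ give the usual inclusions
\begin{equation}\label{incl}
K_{i,q}(N(Z);W)\subset H^1(\we^{i+1}M_L\otimes L^{q-1}\otimes\cI_Z)\qquad(q\geq2).
\end{equation}

We shall also use Green's Linear Syzygy Theorem, see \cite{g3} or \cite[Theorem 7.1]{e2}.

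\begin{theorem}\label{lst}
Let $N$ be a finitely generated graded $\Sym V$-module whose lowest non-zero piece is $N_b$. Let $R\subset V\otimes N_b$ be the affine variety of tensors $v\otimes\varepsilon$ with $v\varepsilon=0$. If $K_{j,b}(N;V)\neq0$, then
\[
j\leq\max\{\dim N_b-1,\ \dim R\}.
\]
\end{theorem}

\subsection{Vanishing theorems}

\begin{lemma}\label{br}
Let $\cF\to Q\otimes\cO$ be a surjection of vector bundles on a projective variety, where $Q$ is a vector space of dimension $u\geq1$, and let $\cL$ be a line bundle. If $H^j(\we^{u+j}\cF\otimes\cL)=0$ for all $j\geq1$, then $H^0(\cF\otimes\cL)\to H^0(\cL)\otimes Q$ is surjective.
\end{lemma}

\begin{proof}
The Buchsbaum--Rim complex \cite[A2.6]{e1} is an exact sequence $\dots\to\cC_2\to\cC_1\to\cF\to Q\otimes\cO\to0$ in which $\cC_j$ is a direct sum of copies of $\we^{u+j}\cF$. Hence the kernel of $\cF\otimes\cL\to Q\otimes\cL$ has no $H^1$.
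\end{proof}

\begin{lemma}\label{fat}
Let $H$ be very ample, $Z=x_1+\dots+x_w$, and $\cE$ a vector bundle on $X$.
\begin{itemize}
\item[(i)] If $H^{l+1}(\cE\otimes H^{-w-l})=0$ for all $l\geq0$, then $H^1(\cE\otimes\cI_Z)=0$.
\item[(ii)] If $H^{l}(\cE\otimes H^{-w-l})=0$ for all $l\geq1$, then the multiplication map
\[
H^0(\cE\otimes H^{-w})\otimes\bigotimes_{j=1}^wH^0(H\otimes\gm_{x_j})\longrightarrow H^0(\cE\otimes\cI_Z)
\]
is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Each surjection $H^0(H\otimes\gm_{x_j})\otimes H^{-1}\to\gm_{x_j}$ extends to the left by a Koszul complex. The tensor product of these complexes gives a complex $\dots\to\cC_1\to\cC_0\to\cI_Z\to0$, where $\cC_l$ is a sum of copies of $H^{-w-l}$. Its last map is onto, and it is exact away from $Z$. The homology sheaves have finite support and so no higher cohomology. Tensoring with $\cE$ and splitting into short exact sequences gives both claims.
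\end{proof}

On $X^j\times X$, with points $(x_1,\dots,x_j,y)$, we denote by $\Delta_l$ the diagonal $x_l=y$. If $H$ is very ample, the ideal of $\Delta_l$ is generated by the sections
\begin{equation}\label{minors}
\alpha(x_l)\beta(y)-\beta(x_l)\alpha(y),\qquad \alpha,\beta\in H^0(H).
\end{equation}

The following is a variant of the vanishing theorems in \cite{g1} and \cite{el}.

\begin{proposition}\label{van}
Assume {\rm(a)} or {\rm(b)}, and let $Z$ have weight $w\leq c$. Then
\begin{equation}\label{h1}
H^1(\we^jM_L\otimes L^k\otimes\cI_Z)=0\qquad(0\leq j\leq s,\ k\geq1).
\end{equation}
Consequently $H^0(L^k)\to H^0(L^k|_Z)$ is surjective for $k\geq1$, and $K_{i,q}(N(Z);V)=0$ for $i\leq p$, $q\geq2$.
\end{proposition}

\begin{proof}
The consequences follow from the case $j=0$, and from \eqref{incl} and Lemma \ref{restrict}.

Assume (a). Let $B$ be the product of $K_X\otimes H^f$ with a nef line bundle, where $f>nj$. We claim that $M_L^{\otimes j}\otimes B$ has no higher cohomology. Let $\ga$ be the product of the ideals of $\Delta_1,\dots,\Delta_j$ on $X^j\times X$. By \eqref{minors}, $\ga\otimes(H^{\boxtimes j}\boxtimes H^j)$ is globally generated. Locally, the diagonals through a point are defined by disjoint sets of $n$ coordinates each, so the multiplier ideal of $\ga^n$ equals $\ga$. Since $m>n$ and $f>nj$, Nadel vanishing \cite[\S9.4]{l} shows that $\ga\otimes(L^{\boxtimes j}\boxtimes B)$ has no higher cohomology. This sheaf is flat over the last factor, with fibres $(L\otimes\gm_y)^{\boxtimes j}$. So its direct image is $M_L^{\otimes j}\otimes B$ and its higher direct images vanish. This proves the claim.

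For $0\leq l\leq n-1$ we have $m-w-l\geq ns+t+1$. Thus the claim applies to $B=L^k\otimes H^{-w-l}$, and Lemma \ref{fat}(i) gives \eqref{h1}.

Assume (b), and let $r=\deg L-g$ be the rank of $M_L$. For $k=1$ the group in \eqref{h1} is dual to $H^0(\we^{r-j}M_L\otimes K_X(Z))$. This is $K_{r-j,0}(N;W)$ for $N=\bigoplus_{k\geq0}H^0(K_X(Z)\otimes L^k)$. Here $R=\{0\}$ and
\[
\dim N_0\leq g+c\leq r-s,
\]
so the group vanishes by Theorem \ref{lst}. For $k\geq2$ the group in \eqref{h1} is a quotient of $\we^{j+1}W\otimes H^1(L^{k-1}(-Z))=0$.
\end{proof}

For curves we need in addition a vanishing theorem of Rathmann \cite{r}. We include a proof of the form we use. Let $\Delta\subset X^s$ be the sum of the diagonals $\Delta_{ll'}=\{x_l=x_{l'}\}$, $l'<l$.

\begin{lemma}\label{rath}
Let $X$ be a curve and $Z$ an effective divisor with $H^1(\cO_X(Z))=0$ and $\deg L(-Z)\geq2g+s$. Let $\cF\subset W_Z\otimes\cO_{X^s}$ be the subbundle with fibres $W_{Z+x_1+\dots+x_s}$. Then
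\[
H^j(X^s,\we^a\cF\otimes L^{\boxtimes s}(-\Delta))=0\qquad(j>0,\ a\geq0).
\]
\end{lemma}

\begin{proof}
Put $B=L(-Z)$ and $\cE=(W_Z\otimes\cO)/\cF$. The bundle $\cE$ has fibres $H^0(B|_{x_1+\dots+x_s})$. It is filtered by the line bundles $\mathrm{pr}_l^*B(-\sum_{l'<l}\Delta_{ll'})$, so $\det\cE=B^{\boxtimes s}(-\Delta)$. The bundle $\we^a\cF$ has a left resolution with terms
\[
\we^{a+s+i}W_Z\otimes\Sym^i\cE^\vee\otimes\det\cE^\vee\qquad(i\geq0).
\]
It therefore suffices to show that $(\cE^\vee)^{\otimes i}\otimes\cO_X(Z)^{\boxtimes s}$ has no cohomology above degree $i$.

Each line bundle in the induced filtration is given by a choice of $i$ indices $l$. Let $I$ be the set of these indices. On a fibre of $X^s\to X^I$ the line bundle is a box product of bundles $\cO_X(Z+D)$ with $D$ effective, and these are non-special. So the higher direct images vanish, and we conclude since $\dim X^I\leq i$.
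\end{proof}

\subsection{Finite schemes}

For a finite scheme $Z\subset\PP(V)$ let $\Lambda_Z$ be the space of functionals on $H^0(\cO_Z(1))$ which vanish on $V$, so that $\dim\Lambda_Z=\delta(Z)$. If $Z\subset X$ and $W\to H^0(L|_Z)$ is onto, the lines in $\Lambda_Z$ are the points of the centre lying in the span of $Z\subset\PP(W)$. For a functional $\varepsilon$ on $H^0(\cO_Z(k))$ let $Z_\varepsilon\subset Z$ be the smallest subscheme through which $\varepsilon$ factors. Part (ii) below extends the theorem on points in linearly general position in \cite{gl2}.

\begin{lemma}\label{finite}
Let $Z\subset\PP(V)$ be a finite scheme.
\begin{itemize}
\item[(i)] If $Z$ is not $k$-normal for some $k\geq2$, it has a non-empty subscheme $Y$ with $\delta(Y)\geq\dim(S_Y)_{k-1}$.
\item[(ii)] If $Z$ fails $(N_p)$, then for some $e\geq1$ there is an irreducible $(e-1)$-dimensional family of lines $\C\varepsilon\subset\Lambda_Z$ such that each $Z_\varepsilon$ lies in a $(p+e-1)$-plane.
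\item[(iii)] If a subscheme of $Z$ of length $p+2$ lies in a $p$-plane, then $Z$ fails $(N_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\varphi\neq0$ be a functional on $H^0(\cO_Z(k))$ which kills $\Sym^kV$, and put $Y=Z_\varphi$. Then $\varphi$ defines a perfect pairing of $H^0(\cO_Y(1))$ with $H^0(\cO_Y(k-1))$, under which $(S_Y)_1$ and $(S_Y)_{k-1}$ are orthogonal.

If $Z$ is not $2$-normal, then (iii) is trivial, and (ii) follows from (i) with $k=2$, by taking $e=\delta(Y)$ and all lines in $\Lambda_Y$. So let $Z$ be $2$-normal, and hence $k$-normal for all $k\geq2$. Put $v=\dim V$. The ring $S_Z$ is Cohen--Macaulay of codimension $v-1$. Its canonical module $\omega$ has $\omega_{-k}=0$ for $k\geq2$ and $\omega_{-1}=\Lambda_Z$, and dualizing the resolution gives
\begin{equation}\label{dual}
K_{i,2}(Z)^\vee\cong K_{v-1-i,-1}(\omega;V).
\end{equation}
A linear form annihilates $\varepsilon\in\omega_{-1}$ exactly when it vanishes on $Z_\varepsilon$. Moreover $K_{i,q}(Z)=0$ for $q\geq3$.

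(ii) The group \eqref{dual} is non-zero for some $i\leq p$, and we apply Theorem \ref{lst} to $\omega$. If $v-1-p\leq\delta(Z)-1$, take $e=\delta(Z)$ and all lines in $\Lambda_Z$. Otherwise $\dim R\geq v-1-p$. Stratify the lines $\C\varepsilon$ by the dimension $b$ of the span of $Z_\varepsilon$. For some component of a stratum, of dimension $e-1$ say, we get
\[
(e-1)+(v-1-b)\geq v-1-p,
\]
that is, $b\leq p+e-1$.

(iii) There is $\varepsilon\neq0$ in $\Lambda_Z$ annihilated by $v-1-p$ independent linear forms. Their wedge product, tensored with $\varepsilon$, is a non-zero element of \eqref{dual} for $i=p$.
\end{proof}

This also verifies the example following Corollary \ref{secant}. For $p=0$ its $2a+2$ points impose only $2a+1$ conditions on quadrics. For $p\geq1$ they are $2$-normal and $\omega_{-1}=H^0(\cO_{\PP^1}(t-1))$. Computed inside $\PP^a$, the group \eqref{dual} for $i=p$ is then $H^0(\we^{t-1}(\cO_{\PP^1}(-1)^{a})\otimes\cO_{\PP^1}(t-1))\neq0$.

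\section{Proof of Theorem \ref{main}}

For a fat point scheme $Z$ put
\[
Q_Z:=W_Z/(V\cap W_Z)\cong(V+W_Z)/V,\qquad u(Z):=\dim Q_Z\leq t.
\]
Since $N(Z)$ starts in degree $1$, the group $K_{j,1}(N(Z);W)$ is the space of Koszul cycles in $\we^jW\otimes W_Z$. So there is a natural map
\begin{equation}\label{ev}
K_{s,1}(N(Z);W)\longrightarrow\we^sW\otimes Q_Z.
\end{equation}

\medskip
\noindent Step 1: Reduction to one surjectivity statement
\medskip

We show that \eqref{iso1} and \eqref{iso2} are isomorphisms for every $Z$ of weight at most $c$ for which \eqref{ev} is surjective. This includes the case $W_Z\subset V$.

Write $N=N(Z)$. Contraction with a basis of $V^\perp\subset W^\vee$ maps $\we^sW$ onto $\we^{p+1}V$, and the images of further contractions span $\we^{i+1}V$ for every $i\leq p$. Contractions take cycles to cycles. Hence the maps
\begin{equation}\label{evV}
K_{i+1,1}(N;V)\longrightarrow\we^{i+1}V\otimes Q_Z\qquad(i\leq p)
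\end{equation}
are surjective. Consider the submodule
\[
N':=(V\cap W_Z)\oplus N_2\oplus N_3\oplus\dots\subset N.
\]
The quotient $N/N'$ is $Q_Z$, placed in degree $1$. For $i\leq p$ and $q\geq2$, Proposition \ref{van} gives exact sequences
\begin{equation}\label{les}
K_{i+1,q-1}(N;V)\longrightarrow K_{i+1,q-1}(N/N';V)\longrightarrow K_{i,q}(N';V)\longrightarrow0.
\end{equation}
For $q\geq3$ the middle term is zero, and for $q=2$ the first map is \eqref{evV}. Therefore
\begin{equation}\label{lin}
K_{i,q}(N';V)=0\qquad(i\leq p,\ q\geq2).
\end{equation}

Let $J$ be the kernel of $S_X\to S_Z$. It is a submodule of $N'$ with $J_1=N'_1$. The case $i=0$ of \eqref{lin} says that $N'$ is generated in degree $1$, so $J=N'$. Now \eqref{iso1} follows from \eqref{lin} and the exact sequence
\begin{equation}\label{les2}
K_{i,q}(J;V)\longrightarrow K_{i,q}(X)\longrightarrow K_{i,q}(Z)\longrightarrow K_{i-1,q+1}(J;V).
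\end{equation}
For $k\geq2$ the surjections $(S_X)_k\to(S_Z)_k$ and $H^0(L^k)\to H^0(L^k|_Z)$ have the same kernel $N_k$. Thus $H^0(L^k)/(S_X)_k\cong H^0(L^k|_Z)/(S_Z)_k$, which is \eqref{iso2}.

\medskip
\noindent Step 2: The choice of $Z$
\medskip

In case (a) start with $Z=\emptyset$. In case (b) start with a non-special effective divisor $Z$ of degree $g$. For $x=(x_1,\dots,x_s)\in X^s$ write $Z+x$ for $Z+x_1+\dots+x_s$. We always have $u(Z+x)\leq u(Z)$. As long as there is an $x$ for which this inequality is strict, replace $Z$ by $Z+x$.

The process stops after at most $t$ replacements. The resulting $Z$ has weight at most $c$, and
\begin{equation}\label{stable}
W_{Z+x}\longrightarrow Q_Z\quad\text{is surjective for every }x\in X^s.
\end{equation}
Put $u=u(Z)$. If $u=0$, we are done by Step 1. So assume $u\geq1$. Then at most $t-1$ replacements were made, and each $Z+x$ still has weight at most $c$.

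\medskip
\noindent Step 3: Construction of the Koszul cycles
\medskip

We view $W^{\otimes s}\otimes W_Z$ as a space of sections on $X^s\times X$. Let $T$ be the subspace of those vanishing on all of $\Delta_1,\dots,\Delta_s$. It is stable under permutations of the first $s$ factors, and its alternating elements are Koszul cycles. To prove that \eqref{ev} is surjective it is therefore enough to show that the image of
\begin{equation}\label{T}
T\longrightarrow W^{\otimes s}\otimes Q_Z
\end{equation}
contains the alternating tensors. We deduce this from the pointwise statement \eqref{stable} by means of Lemma \ref{br}.

Assume (a). Let $U\subset H^0(H^{\boxtimes s})\otimes W_Z$ be the space of sections of $H^{\boxtimes s}\boxtimes L$ in this tensor product which vanish on all $\Delta_l$. It defines a map
\[
\cF:=U\otimes(H^{-1})^{\boxtimes s}\longrightarrow W_Z\otimes\cO_{X^s}.
\]
The space $U$ contains every product of a section $\sigma(y)$ of $L\otimes H^{-s}\otimes\cI_Z$ with one section \eqref{minors} for each $l$. So the image of $\cF$ at a point $x$ contains
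\[
H^0(L\otimes H^{-s}\otimes\cI_Z)\cdot\prod_{l=1}^sH^0(H\otimes\gm_{x_l}).
\]
Since $m>c+n$, Kodaira vanishing and Lemma \ref{fat}(ii), applied to $Z+x$, show that this is all of $W_{Z+x}$. By \eqref{stable}, the composite $\cF\to Q_Z\otimes\cO_{X^s}$ is surjective.

Take $\cL=L^{\boxtimes s}$. Then $\we^{u+j}\cF\otimes\cL$ is a sum of copies of $(L\otimes H^{-u-j})^{\boxtimes s}$. For $j\leq\dim X^s=ns$ we have $m>u+j$, so this bundle has no higher cohomology by Kodaira vanishing. By Lemma \ref{br} the map
\[
U\otimes H^0\big((L\otimes H^{-1})^{\boxtimes s}\big)\longrightarrow W^{\otimes s}\otimes Q_Z
\]
is surjective. It is given by multiplication of sections, and so it factors through \eqref{T}.

Assume (b). The divisor $Z$ contains a non-special divisor and $\deg L(-Z)\geq2g+s$. So we may take the bundle $\cF$ of Lemma \ref{rath} and $\cL=L^{\boxtimes s}(-\Delta)$. Again $\cF\to Q_Z\otimes\cO_{X^s}$ is surjective by \eqref{stable}. Lemmas \ref{rath} and \ref{br} show that $H^0(\cF\otimes\cL)$ surjects onto $H^0(\cL)\otimes Q_Z$. The first space is contained in $T$. The second contains the alternating tensors, because these vanish on $\Delta$.

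In both cases \eqref{ev} is surjective, and Theorem \ref{main} follows from Step 1. \qed

\medskip
\noindent Step 4: Necessity in Corollary \ref{iff}
\medskip

Let $X$ have property $(N_p)$, and let $Z$ be any fat point scheme of weight at most $c$. For $k\geq2$ we have $(S_X)_k=H^0(L^k)$. Hence $Z$ is $k$-normal by Proposition \ref{van}, and $J=N'$ in the notation of Step 1. The sequence \eqref{les} does not depend on the surjectivity of \eqref{ev}, and it gives $K_{i,q}(J;V)=0$ for $i\leq p$, $q\geq3$. By \eqref{les2}, $K_{i,q}(Z)$ is then a quotient of $K_{i,q}(X)=0$ for $i\leq p$, $q\geq2$. So $Z$ has property $(N_p)$. \qed

\begin{thebibliography}{EGHP}\footnotesize

\bibitem[AK]{ak} J. Ahn, S. Kwak: {\em Graded mapping cone theorem, multisecants and syzygies}, J. Algebra 331 (2011), 243--262

\bibitem[AR]{ar} A. Alzati, F. Russo: {\em On the $k$-normality of projected algebraic varieties}, Bull. Braz. Math. Soc. 33 (2002), 27--48

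\bibitem[B]{b} C. Birkenhake: {\em Noncomplete linear systems on abelian varieties}, Trans. Amer. Math. Soc. 348 (1996), 1885--1908

\bibitem[BB]{bb} W. Buczy\'nska, J. Buczy\'nski: {\em Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014), 63--90

\bibitem[E1]{e1} D. Eisenbud: {\em Commutative algebra with a view toward algebraic geometry}, Springer (1995)

\bibitem[E2]{e2} D. Eisenbud: {\em The geometry of syzygies}, Springer (2005)

\bibitem[EGHP]{eghp} D. Eisenbud, M. Green, K. Hulek, S. Popescu: {\em Restricting linear syzygies: algebra and geometry}, Compos. Math. 141 (2005), 1460--1478

\bibitem[EL]{el} L. Ein, R. Lazarsfeld: {\em Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993), 51--67

\bibitem[G1]{g1} M. Green: {\em Koszul cohomology and the geometry of projective varieties}, J. Diff. Geom. 19 (1984), 125--171

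\bibitem[G2]{g2} M. Green: {\em Koszul cohomology and the geometry of projective varieties II}, J. Diff. Geom. 20 (1984), 279--289

\bibitem[G3]{g3} M. Green: {\em The Eisenbud--Koh--Stillman conjecture on linear syzygies}, Invent. Math. 136 (1999), 411--418

\bibitem[GL1]{gl1} M. Green, R. Lazarsfeld: {\em On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90

\bibitem[GL2]{gl2} M. Green, R. Lazarsfeld: {\em Some results on the syzygies of finite sets and algebraic curves}, Compos. Math. 67 (1988), 301--314

\bibitem[KP]{kp} S. Kwak, E. Park: {\em Some effects of property $N_p$ on the higher normality and defining equations of nonlinearly normal varieties}, J. Reine Angew. Math. 582 (2005), 87--105

\bibitem[L]{l} R. Lazarsfeld: {\em Positivity in algebraic geometry II}, Springer (2004)

\bibitem[Li]{li} L. Li: {\em Syzygies of general projections of canonical and paracanonical curves}, preprint

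\bibitem[LP]{lp} W. Lee, E. Park: {\em On syzygies of projected algebraic curves}, Comm. Algebra 41 (2013)

\bibitem[P]{p} E. Park: {\em Projective curves of degree $=$ codimension $+2$}, Math. Z. 256 (2007), 685--697

\bibitem[Q]{q} {\em Quadratic generation for general projections of generic canonical curves}, arXiv:2612.34153 (2026)

\bibitem[R]{r} J. Rathmann: {\em An effective bound for the gonality conjecture}, arXiv:1604.06072 (2016)

\end{thebibliography}
\end{document}
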